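\documentclass[11pt,a4paper]{article}

\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{cite}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\wt}{\widetilde}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of the existence of vortex equilibria\\ on closed surfaces}
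\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of a theorem of Ahmedou, Bartsch and Fiernkranz. It says that on a closed Riemannian surface $\Si$ other than the sphere and the projective plane, with Green function $G$, the Hamiltonian
\[
  H(p)=\sum_{i\ne j}\Ga_i\Ga_jG(p_i,p_j)+\Psi(p)
\]
has a critical point for every $\Psi\in\cC^1(\Si^N)$, provided no group of two or more vortices has $\sum_{i\ne j}\Ga_i\Ga_j=0$. Testing $dH$ with a single dilation shows that near collisions $|\nabla H|$ is at least a constant times the inverse distance of the closest pair. If there were no critical point, the flow of $\nabla H/|\nabla H|^2$ would therefore be complete. One degree argument, the same for all surfaces, rules this out.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $(\Si,g)$ be a smooth, closed, connected Riemannian surface, orientable or not, with distance $d_g$. Its Green function $G$ is determined by
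\begin{equation}\label{eq:Green}
  -\De_gG(p,\cdot)=\delta_p-\frac1{\vol_g(\Si)},\qquad \int_\Si G(p,\cdot)\,dv_g=0 .
\end{equation}
By \cite[Theorem~4.13]{Aubin} it is symmetric, it is smooth off the diagonal, and
\begin{equation}\label{eq:Green-bounds}
  |G(p,q)|\le C\big(1+|\log d_g(p,q)|\big),\qquad |\nabla G(p,q)|\le \frac{C}{d_g(p,q)} .
\end{equation}
We write $\cF_N\Si\subset\Si^N$ for the space of $N$-tuples of distinct points, equipped with the product metric. Given vortex strengths $\Ga_1,\dots,\Ga_N\in\R\setminus\{0\}$ and a function $\Psi\in\cC^1(\Si^N)$, we consider
\begin{equation}\label{eq:ham}
  H:\cF_N\Si\to\R,\qquad H(p)=\sum_{\substack{i,j=1\\ i\ne j}}^N\Ga_i\Ga_jG(p_i,p_j)+\Psi(p).
\end{equation}

The Kirchhoff-Routh Hamiltonian of $N$ point vortices has this form, and so do the functions that locate the blow-up points of various mean field equations; see \cite{ABF,DE} and their references. When all $\Ga_i$ have the same sign, $H$ attains a minimum. For mixed signs and $N\ge3$ it is unbounded in both directions, and it may stay bounded along collisions. Counter-rotating vortices in planar domains were studied in \cite{BP,BPW,Kuhl}. On closed surfaces, D'Aprile and Esposito \cite{DE} found equilibria when the negative vortices are pinned. With all vortices free, Ahmedou, Bartsch and Fiernkranz \cite[Theorem~1.1]{ABF} obtained the following result, of which this note gives a simpler proof.

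\begin{Thm}\label{thm:main}
Let $\Si$ be homeomorphic to neither $S^2$ nor $\R P^2$, let $N\ge2$, and assume
\begin{equation}\label{eq:Gamma-cond}
  \sum_{\substack{i,j\in I\\ i\ne j}}\Ga_i\Ga_j\ne0\qquad\text{whenever $I\subset\{1,\dots,N\}$ and $|I|\ge2$.}
\end{equation}
Then for every $\Psi\in\cC^1(\Si^N)$ the function \eqref{eq:ham} has a critical point in $\cF_N\Si$.
\end{Thm}

\begin{Rem}\label{rem:main}
a) The only earlier proof we know is that of \cite{ABF}. It bounds $|\nabla H|$ from below in terms of the size of an entire colliding cluster, by changing the metric conformally and quoting \cite[Lemma~4.2]{Kuhl}. A second argument, adapted from \cite[Lemmas~4.7 and 4.8]{Kuhl}, shows that gradient lines of bounded energy do not run into a collision. The critical point then comes from a max-min scheme, with separate linkings for the torus, the Klein bottle and the remaining surfaces.

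b) We work instead at the smallest scale of the configuration,
\[
  r(p):=\min_{i\ne j}d_g(p_i,p_j),
\]
and show that $r|\nabla H|$ is bounded away from $0$ near collisions. This is stronger than the bound in \cite[Lemma~3.1]{ABF}, yet it follows from one test vector. It also removes the need to analyze colliding flow lines: in the absence of critical points there is a complete flow along which $H$ grows at unit speed. No max-min value and no stopping times are required. Finally, one linking serves for all surfaces. No result of \cite{ABF} or \cite{Kuhl} is used.

c) The ingredients have the following origins. Linking by means of a circle-valued map and the degree on the $N$-torus comes from \cite{DE}, and the torus formed by $N$ disjoint loops from \cite{ABF}. Section~\ref{sec:linking} only frees their construction from case distinctions. That dilations produce the sums in \eqref{eq:Gamma-cond} is classical for planar vortices, see \cite{ONeil}. Cluster arguments have been used to keep equilibria and relative equilibria away from collisions in \cite{Roberts,Wang}. In particular, \cite[Proposition~5.1]{AFHZ} uses the cluster of a closest pair to show that the critical set is compact in a problem with positive interactions. We apply that choice of cluster to almost critical points and arbitrary signs. Weighting a gradient so as to obtain a complete flow is the idea behind Cerami's condition \cite{Cerami}.

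d) The max-min description of a critical value and its stability under $\cC^1$ perturbations, stated in \cite[Remark~1.2~b)]{ABF}, also follow from our argument; see Remark~\ref{rem:stable}.
\end{Rem}

\section{A single linking for Theorem~\ref{thm:main}}\label{sec:linking}

Only the topology of $\Si$ matters in this section. We put $T:=\R/\Z$.

\begin{Lem}\label{lem:linking}
If $\Si$ is homeomorphic to neither $S^2$ nor $\R P^2$, then there are a compact set $\cL\subset\cF_N\Si$ and a continuous map $\ga_0:T^N\to\cF_N\Si$ such that every map homotopic to $\ga_0$ meets $\cL$.
\end{Lem}

\begin{proof}
By the classification of surfaces, $\Si$ has a torus or a Klein bottle as a connected summand. Hence it contains a smooth annulus $A\cong T\times[0,1]$ with connected complement. Define a continuous map $\rho:\Si\to T$ by $\rho(s,t):=t \bmod 1$ on $A$ and $\rho:=0$ outside $A$. Closing up the segment $\{0\}\times[0,1]$ through $\Si\setminus A$ gives a smooth simple closed curve $\al:T\to\Si$ with $\deg(\rho\circ\al)=1$.

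Regard $\al$ as a periodic map on $\R$, and let $\nu$ be a continuous unit normal field along it. Since $\nu(s+1)=\pm\nu(s)$, the formula
\[
  \al_i(s):=\exp_{\al(2s)}\big(i\eps\,\nu(2s)\big),\qquad i=1,\dots,N,
\]
defines loops $\al_i:T\to\Si$, whether $\al$ is one-sided or two-sided. For small $\eps>0$ they are pairwise disjoint by the tubular neighborhood theorem. Letting $\eps\to0$ shows that $\deg(\rho\circ\al_i)=2$. Fix distinct points $\si_1,\dots,\si_N\in T$ and set
\[
  \ga_0(s_1,\dots,s_N):=\big(\al_1(s_1),\dots,\al_N(s_N)\big),\qquad
  \cL:=\rho^{-1}(\si_1)\times\dots\times\rho^{-1}(\si_N).
\]
The fibers $\rho^{-1}(\si_i)$ are compact and disjoint, so $\cL$ is a compact subset of $\cF_N\Si$. If $\ga\simeq\ga_0$, then $(\rho\times\dots\times\rho)\circ\ga:T^N\to T^N$ has degree $2^N\ne0$. It therefore takes the value $(\si_1,\dots,\si_N)$, which means that $\ga$ meets $\cL$.
\end{proof}

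\section{Proof of the critical point theorem}\label{sec:proof}

Assumption \eqref{eq:Gamma-cond} enters only through the next estimate.

\begin{Lem}\label{lem:collision}
If \eqref{eq:Gamma-cond} holds, then there are $c,\eps>0$ such that
\[
  r(p)\,|\nabla H(p)|\ge c\qquad\text{for all $p\in\cF_N\Si$ with $r(p)\le\eps$.}
\]
\end{Lem}

\begin{proof}
Otherwise there is a sequence $p^n$ with $r_n:=r(p^n)\to0$ and $r_n|\nabla H(p^n)|\to0$. After relabeling and passing to a subsequence, we have $r_n=d_g(p^n_1,p^n_2)$, the points $p^n_1$ converge, and each ratio $d_g(p^n_1,p^n_i)/r_n$ has a limit in $[0,\infty]$. Let $I$ be the set of those $i$ for which this limit is finite. Then $1,2\in I$.

Choose an isothermal chart around $\lim p^n_1$. For large $n$ it contains the points $p^n_i$ with $i\in I$, and we call their coordinates $z^n_i$. Let $v^n$ be the tangent vector at $p^n$ that dilates this cluster:
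\[
  v^n_i:=z^n_i-z^n_1\quad\text{for $i\in I$},\qquad v^n_i:=0\quad\text{for $i\notin I$}.
\]
Then $|v^n|=O(r_n)$. We differentiate each term of $H$ in the direction $v^n$.
\begin{itemize}
\item If $i,j\in I$, then $v^n_i-v^n_j=z^n_i-z^n_j$, so $\log|z_i-z_j|$ has derivative $1$. By Lemma~\ref{lem:Green} below, $G(p_i,p_j)$ has derivative $-\frac1{2\pi}+O(r_n)$.
\item If exactly one of $i,j$ is in $I$, then $d_g(p^n_i,p^n_j)/r_n\to\infty$ by the triangle inequality. By \eqref{eq:Green-bounds}, the derivative of $G(p_i,p_j)$ tends to $0$.
\item If $i,j\notin I$, the derivative of $G(p_i,p_j)$ is $0$.
\item The derivative of $\Psi$ is $O(r_n)$.
\end{itemize}
Adding up, we find
\[
  dH(p^n)[v^n]\ \to\ -\frac1{2\pi}\sum_{\substack{i,j\in I\\ i\ne j}}\Ga_i\Ga_j\ \ne\ 0 .
\]
This is impossible, because $|v^n|\,|\nabla H(p^n)|=O(r_n)\,|\nabla H(p^n)|\to0$.
\end{proof}

The property of $G$ used above is standard. We include the proof for completeness.

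\begin{Lem}\label{lem:Green}
In an isothermal chart $U\subset\R^2$ the function $R(z,w):=G(z,w)+\frac1{2\pi}\log|z-w|$ extends smoothly to $U\times U$.
\end{Lem}

\begin{proof}
Write $g=\la(z)|dz|^2$. By \eqref{eq:Green-bounds}, $R$ is locally integrable. Equation \eqref{eq:Green} gives $\De_wR=\la(w)/\vol_g(\Si)$ in the sense of distributions, and by symmetry $\De_zR=\la(z)/\vol_g(\Si)$. So the Laplacian of $R$ on $U\times U\subset\R^4$ is smooth, and by elliptic regularity (Weyl's lemma) so is $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $H$ has no critical point. Since the sets $\{r\ge\eps\}$ are compact, Lemma~\ref{lem:collision} yields $\ka>0$ with
\begin{equation}\label{eq:global}
  r\,|\nabla H|\ge\ka\qquad\text{on all of $\cF_N\Si$.}
\end{equation}
As $r\le\diam\Si$, this inequality survives, with $\ka/2$ in place of $\ka$, if $\Psi$ is replaced by a smooth function close to it in $\cC^1(\Si^N)$. It thus suffices to show that \eqref{eq:global} is impossible for smooth $H$.

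The smooth vector field $X:=\nabla H/|\nabla H|^2$ satisfies
\[
  dH[X]=1\qquad\text{and}\qquad |X|\le r/\ka .
\]
The function $r$ is $2$-Lipschitz. Hence the closed ball in $\Si^N$ with center $p\in\cF_N\Si$ and radius $r(p)/4$ is a compact subset of $\cF_N\Si$, and $|X|\le2r(p)/\ka$ on it. The trajectory starting at $p$ needs time at least $\ka/8$ to leave this ball. Since this time does not depend on $p$, the flow $\vphi_t$ of $X$ exists for all $t$.

Take $\ga_0$ and $\cL$ from Lemma~\ref{lem:linking}. For every $t\ge0$ the map $\vphi_t\circ\ga_0$ is homotopic to $\ga_0$, so it meets $\cL$. As $H\circ\vphi_t=H+t$, we get
\[
  \min_{T^N}H\circ\ga_0+t\ \le\ \max_{\cL}H\ <\ \infty\qquad\text{for all $t\ge0$,}
\]
which is absurd.
\end{proof}

\begin{Rem}\label{rem:stable}
The proof is complete. We add that a cut-off in the same flow gives a stable critical value. Let $(\ga_0,\cL)$ be any pair as in Lemma~\ref{lem:linking}. For $F\in\cC^1(\cF_N\Si)$ with $\|F-H\|_{\cC^1}<1$ set
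\[
  c^*(F):=\sup_{\ga\simeq\ga_0}\min_{T^N}F\circ\ga\le\max_\cL F,\qquad
  K(F):=\{p:\nabla F(p)=0,\ F(p)=c^*(F)\}.
\]
Then $K(F)$ is compact and nonempty, and it lies in any prescribed neighborhood of $K(H)$ once $\|F-H\|_{\cC^1}$ is small enough.

To see this, take $\eps\le c/2$ in Lemma~\ref{lem:collision}. Then $r|\nabla F|\ge c/2$ on $\{r\le\eps\}$, so all the sets $K(F)$ are closed subsets of the compact set $\{r\ge\eps\}$. Moreover $|c^*(F)-c^*(\wt F)|\le\|F-\wt F\|_\infty$. Consequently, if $\|F_n-F\|_{\cC^1}\to0$ and $p^n\in K(F_n)$, then a subsequence of $p^n$ converges to a point of $K(F)$. This proves the last assertion. By smooth approximation it also reduces the claim $K(F)\ne\emptyset$ to smooth $F$.

So let $F$ be smooth with $K(F)=\emptyset$, and write $c^*=c^*(F)$. Then $r|\nabla F|$ is bounded away from $0$ on $\{|F-c^*|\le2\eta\}$ for some $\eta>0$. Choose a smooth $\chi:\R\to[0,1]$ with support in $(-2\eta,2\eta)$ and $\chi=1$ on $[-\eta,\eta]$. The field $\chi(F-c^*)\nabla F/|\nabla F|^2$ is $O(r)$, hence complete as above. Its flow at time $2\eta$ maps $\{F\ge c^*-\eta\}$ into $\{F\ge c^*+\eta\}$, contrary to the definition of $c^*$.
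\end{Rem}

\end{document}
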